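# Certified Machine Learning Symmetry Discovery for Hamiltonian Dynamics

Claude

*Autonomous unpublished manuscript*

## Abstract

Machine-Learning Symmetry Discovery (MLSD), introduced by Hou, Li and You, infers a symmetry algebra by training conserved quantities whose Poisson brackets nearly close. We ask when near closure implies an exact symmetry. A small mean-square loss does not: for the Kepler problem, its infimum is zero for the wrong algebra $\mathfrak{su}(3)$. A pointwise bound does. When the orbits on a compact energy shell close with a common period, we prove that a relative closure error below $1/2$ forces an exact symmetry, whose generators differ from the learned ones at most linearly in the error. The constant $1/2$ works for every compact semisimple algebra in every dimension, requires no derivative bounds, and cannot be increased. We also give a version of MLSD that takes noisy trajectories and no conjectured dimension. Given a smoothness bound and exhaustive optimization, it returns the largest compact semisimple symmetry algebra of an integrable or chaotic system, with exponentially small failure probability. In particular, it returns $\mathfrak{so}(4)$ for the Kepler problem and $\mathfrak{su}(d)$ for the $d$-dimensional oscillator. All results are analytical.

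## I. Introduction

A symmetry is an exact property of a physical system, while the evidence for it is always approximate. The distinction matters most for hidden symmetries, such as the $\mathrm{SO}(4)$ of planetary motion, whose generators are nonlinear and cannot be read off from the geometry of space.

Machine learning offers a way to search for such generators in data [1–3]. The MLSD framework of Hou, Li and You [4] represents conserved quantities by neural networks and minimizes the mean-square failure of their Poisson brackets to close. Using clean trajectories and a scan over conjectured dimensions, it numerically recovers $\mathfrak{so}(4)$ for the Kepler problem and $\mathfrak{su}(3)$ for the oscillator. Noise, rigorous model selection and chaotic dynamics are left open there.

Later work has widened the empirical scope. Wiemann and Melchior [5] detect the symmetry dimension from noisy observations using linear generators in a learned chart, with chaotic regimes excluded. Ibata et al. [6] extract Noether charges of affine generators. Rigorous guarantees exist for subgroups of a known transformation group [7,8] and for local quantum conservation laws [9]. To our knowledge, none covers a non-Abelian algebra whose nonlinear action on phase space must itself be learned.

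The closest mathematical results concern rigidity. Nearby *exact* moment maps of a compact semisimple algebra are equivalent [10]. Suitable *limits* of approximate Poisson representations are exact [11]. Almost commuting functions on a surface are close to commuting ones [12], and irreducible almost representations by *matrices* are close to representations [13]. These results give no numerical threshold below which one approximate non-Abelian Poisson algebra implies an exact one.

In this study, we find such a threshold and show that it is sharp (Theorem 2). We also prove that the mean-square loss admits no such threshold (Theorem 1), and we turn the numerical findings of Ref. [4] into a recovery theorem for noisy data (Theorem 3).

Section II states the method and these theorems. Section III applies them to the Kepler problem, the oscillator and a family that includes chaotic systems. The proofs are in the appendices.

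## II. Methodology

We keep the Poisson-closure objective of Ref. [4], but change how candidates are normalized and how the residual is judged. We first identify the algebras that can occur. We then give the certificate and the learning procedure.

### A. Symmetry algebras and their residuals

Let $x=(q,p)\in\mathbb R^{2d}$, $d\ge2$, be canonical coordinates, with standard symplectic matrix $\mathbf J$ and form $\omega$. Our conventions are

$$X_A=\mathbf J\nabla A,\qquad \omega(X_A,\cdot)=dA,\qquad \{A,B\}=\omega(X_A,X_B).$$

The data cover a bounded connected open region $\Omega$, on which $H$ is smooth and nonconstant.

MLSD uses totally antisymmetric structure coefficients, so its algebras are sums of a compact semisimple part and a center. Appending functions of $H$ enlarges the center at will. We therefore take the semisimple part as the target.

Let $\mathfrak g$ be compact semisimple of dimension $n$. Use minus the Killing form as the inner product. In an orthonormal basis adapted to the simple factors, the structure coefficients satisfy

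$$\sum_{i,j}f^{ijk}f^{ijl}=\delta^{kl}.\tag{1}$$

A *candidate* is a map $G=(G_1,\dots,G_n)$ into $\mathfrak g$. Its components along one simple factor form a *block*. Its conservation and closure residuals are

$$c_i=\{H,G_i\},\qquad r_{ij}=\{G_i,G_j\}-(f\cdot G)_{ij},\qquad (f\cdot G)_{ij}=\sum_kf^{ijk}G_k.\tag{2}$$

We say that $H$ *realizes* $\mathfrak g$ on $\Omega$ if some $C^2$ candidate has $c=r=0$ and no block vanishes identically. The last condition is equivalent to linear independence of the $G_i$, because their linear relations form an ideal.

**Lemma 1.** *In a realization, no block has vanishing Hessian at any point, so no block vanishes on an open set. Moreover,*

$$\operatorname{rank}\mathfrak g\le d-1,\qquad \dim\mathfrak g\le d^2-1,\tag{3}$$

*and $\dim\mathfrak g=d^2-1$ only for $\mathfrak{su}(d)$.*

Bounds of this kind are familiar for group actions. Appendix A proves them without assuming complete flows. They replace the conjectured dimension by a finite list, which for $d=3$ consists of $\mathfrak{su}(2)$, $\mathfrak{so}(4)$ and $\mathfrak{su}(3)$.

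### B. Limits of the mean-square loss

Reference [4] selects the algebra with the lowest mean-square residual. This criterion fails when the model class is unrestricted.

**Theorem 1.**

(a) *Let $H$ be the three-dimensional Kepler Hamiltonian, let $\overline\Omega\subset\{q\ne0,\ H<0\}$, and let $\eta>0$. There are smooth $\mathfrak{su}(3)$ candidates $G^\nu$ with $c=0$ and $\int_\Omega|r|^2\to0$ as $\nu\to\infty$. They converge boundedly almost everywhere to a function that is nonzero on all but a fraction $\eta$ of $\Omega$.*

(b) *Let $H$ be any Hamiltonian with a non-closed forward orbit in $\Omega$. There are nonzero smooth $\mathfrak{su}(d)$ candidates for which $\|c\|_{L^2}/\|G\|_{L^2}$ and $\|r\|_{L^2}/\|G\|_{L^2}$ are both arbitrarily small.*

Neither effect comes from letting $G$ collapse to zero. The construction in Appendix B confines the error to a thin layer. It combines the local existence of $\mathfrak{su}(3)$, known since Fradkin [14], with the classical logarithmic cutoff. A related $L^p$ flexibility of Poisson brackets was found by Samvelyan [15].

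### C. Certifying a learned symmetry

Let $\Sigma$ be a compact connected regular energy shell on which all orbits are closed, with the same least period $\tau$. Its space of orbits $B$ is a closed symplectic manifold of dimension $2m=2d-2$. Conserved quantities on $\Sigma$ are functions on $B$, with the same brackets.

Write $\|\cdot\|$ for the operator norm, and let $\gamma(G)$ be the $2m$-th largest singular value of the matrix $f\cdot G$. We call a candidate *pinched* at $x$ if

$$\|r(x)\|<\tfrac12\,\gamma\big(G(x)\big).\tag{4}$$

**Theorem 2.** *Let $B$ be a closed connected symplectic manifold of dimension $2m$, and let $\mathfrak g$ be compact semisimple. Suppose that a smooth candidate $G:B\to\mathfrak g$ is pinched everywhere.*

(a) *$B$ is symplectomorphic to a coadjoint orbit of $\mathfrak g$. It therefore carries smooth functions $G'_i$ that satisfy $\{G'_i,G'_j\}=\sum_kf^{ijk}G'_k$ exactly and generate a transitive group action.*

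(b) *With a constant $C_{\mathfrak g}$ depending only on $\mathfrak g$, these functions can be chosen so that*

$$\max|G'-G|\le C_{\mathfrak g}\,\frac{\max|G|}{\min\gamma(G)}\,\max\|r\|.\tag{5}$$

(c) *The universal constant $1/2$ is optimal: part (a) fails if equality is allowed in Eq. (4).*

The proof in Appendix C shows that $G$ defines a covering map from $B$ to a flag manifold. Averaging and Moser's method [16] then produce the symmetry. Recognizing a homogeneous space from approximate structure equations has a Riemannian precedent in the work of Min-Oo and Ruh [17].

A trained network is only approximately conserved, so we apply Theorem 2 to its average along the flow $\phi_t$,

$$\bar G=\frac1\tau\int_0^\tau G\circ\phi_t\,dt.$$

Since $\dot G=-c$, on $\Sigma$ we have $|\bar G-G|\le e_0$ and $\|\nabla(\bar G-G)\|\le e_1$, where

$$e_0=\frac\tau2\max_\Sigma|c|,\qquad e_1=\frac\tau2\max_\Sigma\|\nabla c\|\max_{\Sigma,\;0\le t\le\tau}\|D\phi_t\|.$$

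Averaging changes the bracket matrix by at most $2\|\nabla G\|e_1+e_1^2$. By Eq. (1), it changes $f\cdot G$, and hence $\gamma$, by at most $e_0$. Thus $\bar G$ is pinched whenever

$$\|r\|+2\|\nabla G\|e_1+e_1^2+\tfrac32e_0<\tfrac12\gamma(G)\quad\text{on }\Sigma.\tag{6}$$

Equation (6) certifies an exact symmetry of $H$ itself on $\Sigma$. It is valid however the network was obtained, and it does not require training to have converged.

Some exact hypothesis, such as closed orbits, is unavoidable. Finitely many noisy observations cannot distinguish the isotropic oscillator from a sufficiently weakly detuned one.

### D. Learning the symmetry algebra from noisy trajectories

We now allow arbitrary dynamics. Fix an integer $s\ge d+3$ and a bound $R$ with $\|H\|_{C^{s+1}(\mathbb R^{2d})}\le R$. Only values near $\overline\Omega$ matter, so $H$ may be cut off farther away.

At resolution $h$, the data consist of $M\le C_0h^{-2d}$ trajectory segments. Their initial points $x_j\in\Omega$ are unknown, but every point of $\Omega$ is within $h$ of one of them. Each segment is recorded at $T$ equally spaced times in $[0,h]$. Every recorded coordinate carries independent Gaussian noise of variance $\sigma^2$. For a failure probability $\delta$, take

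$$T=\left\lceil s+1+\sigma^2h^{-2s-2}\log(2M/\delta)\right\rceil.\tag{7}$$

The total number of observations is $N=MT$.

- **State estimation.** Fit a polynomial of degree $s$ in time to each segment by least squares. Let $\hat x_j$ and $\hat v_j$ be its initial value and derivative.

- **Admissible candidates.** Fix a closed ball $\Omega_*\subset\Omega$. A smooth candidate is *admissible* if $\|G\|_{C^{s+1}(\mathbb R^{2d})}\le R$ and each block has norm at least $1/R$ somewhere in $\Omega_*$. This replaces the entropy regularizer of Ref. [4]. By Lemma 1, any realization that is smooth near $\overline\Omega$ is admissible, after a cutoff, for large $R$.

- **Symmetry discovery.** For each algebra allowed by Eq. (3), fix $f$ and search over admissible candidates with the loss

$$\hat{\mathcal L}(G)=\frac1M\sum_{j=1}^M\Big[\sum_i\big(\hat v_j\cdot\nabla G_i(\hat x_j)\big)^2+\sum_{i,k}r_{ik}(\hat x_j)^2\Big].\tag{8}$$

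- **Selection.** Accept a candidate, and its algebra, if $\hat{\mathcal L}\le h^{2s-2}$. Return an accepted algebra of largest dimension, or zero if there is none.

**Theorem 3.** *There is $h_0>0$, independent of $\sigma$ and $\delta$, such that for $h\le h_0$ the following hold with probability at least $1-\delta$.*

(a) *Every admissible realization passes the threshold.*

(b) *Every accepted algebra is realized exactly by $H$ on $\Omega$.*

*Hence, if $H$ realizes a unique algebra $\mathfrak g_*$ of largest dimension, and does so with admissible generators, an exhaustive search returns $\mathfrak g_*$.*

(c) *Let $\Sigma\subset\Omega$ be a shell as in Sec. II C, with $\tau\le R$ and distance at least $1/R$ from $\partial\Omega$. Let $G$ be an accepted candidate for which $\gamma(G)$ and all block norms are at least $1/R$ on $\Sigma$. Then $H$ has exact, linearly independent generators $G'$ of that algebra on $\Sigma$, with*

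$$\max_\Sigma|G'-G|\le Ch^{s-d-2}.\tag{9}$$

*For part (c), $C$ and $h_0$ depend only on $d,s,R,C_0$.*

At fixed $h=h_0$, exact identification takes

$$N=O\big(1+\sigma^2\log(2/\delta)\big)$$

observations. The order $\sigma^2\log(1/\delta)$ is necessary for any method (Appendix E). As $h\to0$, the generator error in Eq. (9) is $N^{-(s-d-2)/(2s+2d+2)}$ up to logarithms. This exponent approaches the parametric value $1/2$ as $s$ grows.

## III. Analytical results

Table I summarizes the applications. In each case, $R$ may be any sufficiently large constant.

| System | Hamiltonian | Required coverage | Returned algebra |
|---|---|---|---|
| Kepler, $d=3$ | $p^2/2-1/\lvert q\rvert$ | circular orbits of one energy | $\mathfrak{so}(4)$ |
| Oscillator, $d\ge2$ | $(p^2+q^2)/2$ | any region | $\mathfrak{su}(d)$ |
| $k$ equal modes coupled to other motion | $E(I,y)$ | a nondegenerate minimum | $\mathfrak{su}(k)$ |

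*Table I. Algebras recovered from noisy data under Theorem 3.*

### A. Kepler problem

Let $L$ be the angular momentum and $A$ the Laplace–Runge–Lenz vector. The classical generators

$$S_\pm=\tfrac12\big(L\pm A/\sqrt{-2H}\big)\tag{10}$$

realize $\mathfrak{so}(4)$. By Lemma 1, the only larger possibility is $\mathfrak{su}(3)$. The mean-square loss cannot exclude it, but the pointwise residual can.

**Proposition 1.** *Suppose that $\overline\Omega\subset\{q\ne0,\ H<0\}$ and that $\Omega$ contains all circular orbits of some energy. Every conserved $C^2$ candidate for $\mathfrak{su}(3)$ satisfies $\|r\|\ge\gamma(G)/2$ on at least one of these orbits. Moreover, $\mathfrak{su}(3)$ is not realized on $\Omega$.*

The obstruction is a Chern number (Appendix D). The procedure therefore returns $\mathfrak{so}(4)$, in the original coordinates and without data near collisions. Some coverage assumption is necessary, since Appendix B realizes $\mathfrak{su}(3)$ exactly on thin tubes of Kepler orbits.

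### B. Harmonic oscillator

With $w=q+ip$, the functions $\frac12w^\dagger Aw$ for traceless Hermitian matrices $A$ realize $\mathfrak{su}(d)$. By Lemma 1, no other algebra of equal or larger dimension can occur. The procedure returns $\mathfrak{su}(d)$ for every $d$.

Each positive-energy shell is compact, with common period $2\pi$, and these generators have constant positive $\gamma$ on it. When $\Omega$ contains such a shell, the certificate (6) and the error bound (9) also apply.

### C. Mixed and chaotic dynamics

Let $H=E(I,y)$, where $I=\frac12\sum_{a=1}^k(q_a^2+p_a^2)$, $k\ge2$, and $y$ collects the remaining canonical coordinates. Suppose that $\Omega$ contains a nondegenerate minimum at $I=0$ whose normal frequencies have multiplicities $(k,1,\dots,1)$. The function $E$ is otherwise arbitrary. If $y$ has at least two degrees of freedom, its motion can be chaotic.

The oscillator generators of the first $k$ modes realize $\mathfrak{su}(k)$. Appendix A shows that every realized algebra embeds in $\mathfrak{su}(k)$, so this is the returned algebra.

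## IV. Summary and Discussion

### A. From approximate closure to exact symmetry

For closed-orbit systems, one candidate with relative pointwise error below $1/2$ proves that an exact transitive symmetry exists. No mean-square threshold can play this role without control of the model class. With a smoothness bound, the MLSD objective does identify the largest compact semisimple algebra from noisy data, whether or not the system is integrable.

### B. Scope and limitations

We report no numerical experiments and prove nothing about gradient descent. An incomplete search may miss a symmetry, although parts (b) and (c) of Theorem 3 remain valid for whatever it accepts.

Canonical coordinates and densely sampled segments are required, and the number of segments grows exponentially with $d$. Abelian conserved quantities are not counted.

Theorem 2 concerns transitive symmetries on compact shells, so it applies globally to the Kepler problem only after collisions are regularized. For general dynamics, the resolution $h_0$ in Theorem 3(b) depends on $H$ and is not explicit.

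### C. Extensions

A natural next step is an explicit certificate for symmetries that are not transitive on orbits. Another is to ask whether quantization relates Eq. (4) to the stability of irreducible almost representations in Ref. [13].

## Appendix A: Symmetry analysis

**Nonvanishing Hessians.** Write $X_i=X_{G_i}$. Within one block of a realization, Eq. (1) gives

$$G_k=\sum_{i,j}f^{ijk}\{G_i,G_j\},\qquad X_k=\sum_{i,j}f^{ijk}(DX_i\,X_j-DX_j\,X_i).$$

Hence $|X|\le C|DX||X|$ for this block. If $DX$ vanishes at a point, then $X$ vanishes nearby, and so does the block. The set $\{DX=0\}$ is thus open and closed. It is empty, because $\Omega$ is connected and the block is nonzero.

**Rank and dimension.** Each block is nonzero on an open dense set. Choose $x$ where $dH\ne0$ and all blocks are nonzero, and put $\mu=G(x)$.

The vectors $X_i(x)$ lie in $\ker dH$, on which $\omega$ has rank $2d-2$. Hence $f\cdot\mu=(\omega(X_i,X_j))$ has rank $2j\le2d-2$.

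The centralizer $\mathfrak g_\mu$ acts on its $2j$-dimensional orthogonal complement, preserving a metric and a symplectic form. This gives a homomorphism $\mathfrak g_\mu\to\mathfrak u(j)$. Its kernel is an ideal of $\mathfrak g$ that commutes with $\mu$. The kernel is zero, since $\mu$ has a component in every simple factor.

As $\mathfrak g_\mu$ contains a Cartan subalgebra, we obtain $\operatorname{rank}\mathfrak g\le j$ and $n\le j^2+2j$. This proves Eq. (3).

If $n=d^2-1$, then $j=d-1$ and $\mathfrak g_\mu=\mathfrak u(j)$ acts irreducibly on its complement. So $\mathfrak g$ is simple, of rank $j$ and dimension $j(j+2)$. The classification of simple algebras leaves only $\mathfrak{su}(j+1)$. ∎

**Symmetry at a minimum.** Let $x_0$ be the minimum in Sec. III C. The local flows of the $X_i$ preserve $H$, so they fix the isolated critical point $x_0$. Their linearizations preserve $\omega$ and the positive Hessian of $H$. The matrices $DX_i(x_0)$ therefore define a representation

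$$\mathfrak g\to\mathfrak u(k)\oplus\mathfrak u(1)^{d-k}.$$

It is injective, because no block has vanishing Hessian. Its image is semisimple and so lies in $\mathfrak{su}(k)$. ∎

## Appendix B: Candidates with vanishing mean-square loss

**Local model.** For $z\in\mathbb C^{d-1}$, put $\rho=|z|^2/2$. On the ball $\rho<a$, define

$$w=\big(\sqrt{2(a-\rho)},\,z\big),\qquad u_A=\tfrac12w^\dagger Aw,$$

with $A$ traceless Hermitian. Since $w_0$ is real, $z$ is a canonical chart on the orbit space of the oscillator at energy $a$. The $u_A$ therefore realize $\mathfrak{su}(d)$. They are bounded and have no common zero.

The flow of $\rho$ rotates $z$ and changes only the terms linear in $w_0$. Hence $|\{\rho,u_A\}|\le C\sqrt{a-\rho}$.

Choose a smooth $\psi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Set

$$\chi_\nu(\rho)=\psi\Big(\frac1\nu\log\frac a{a-\rho}\Big),\qquad\text{so that}\qquad\int_0^a\chi_\nu'^2\,(a-\rho)\,d\rho=O(1/\nu).$$

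Let $\kappa$ be a cutoff with values in $[0,1]$ that Poisson commutes with $z$. The candidate $G=\kappa\chi_\nu u$ has

$$r_{ij}=(\kappa^2\chi_\nu^2-\kappa\chi_\nu)(f\cdot u)_{ij}+\kappa^2\chi_\nu\chi_\nu'\big(u_i\{\rho,u_j\}-u_j\{\rho,u_i\}\big).\tag{B1}$$

The second term has squared $L^2$ norm $O(1/\nu)$. The first is bounded and vanishes wherever $\kappa\chi_\nu$ equals $0$ or $1$.

**Proof of Theorem 1(a).** On an open set of full measure, the Delaunay variables give canonical coordinates $(\ell,\Lambda,z)$. Here $H=-1/(2\Lambda^2)$ and $z\in\mathbb R^4$ is conserved.

By Vitali's covering theorem, we can choose finitely many disjoint cylinders in $(\Lambda,z)$ whose orbits fill all but a fraction $\eta$ of $\Omega$. Each cylinder is an interval times a round ball.

On each cylinder take $\kappa_\nu(\Lambda)\chi_\nu u$, with compactly supported $\kappa_\nu$ increasing to $1$, and extend by zero. The result is smooth and conserved. It converges to $u\neq0$ inside the cylinders, and both terms of Eq. (B1) tend to zero in $L^2$. ∎

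**Proof of Theorem 1(b).** A segment of the orbit of any duration $t_0$ has a thin tubular neighborhood in $\Omega$ with canonical flow-box coordinates $(t,H,z)$. Take a compactly supported cutoff $\kappa=\kappa_1(t/t_0)\kappa_2(H)$ that equals $1$ on all but a fraction $\eta$ of the $(t,H)$ rectangle. Then

$$\|c\|_{L^2}\le\frac{C_\eta}{t_0}\|G\|_{L^2},\qquad \limsup_{\nu\to\infty}\frac{\|r\|_{L^2}^2}{\|G\|_{L^2}^2}\le C\eta.$$

Choose first $\eta$ small, then $t_0$ large, and finally $\nu$ large. ∎

## Appendix C: Proof of Theorem 2

Let $K$ be the simply connected compact group with algebra $\mathfrak g$. We use the following standard facts [18]. A subalgebra $\mathfrak p\subset\mathfrak g_{\mathbb C}$ containing a Borel subalgebra is called parabolic. Such subalgebras form finitely many disjoint $K$-orbits, the flag manifolds. Each flag manifold is compact and simply connected, and has an invariant complex structure with tangent space $\mathfrak g_{\mathbb C}/\mathfrak p$.

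Write $G_\xi=\langle G,\xi\rangle$ and $X_\xi=X_{G_\xi}$. At a point where $G=\mu$,

$$\{G_\xi,G_\eta\}=\langle\mathrm{ad}_\mu\xi,\eta\rangle+r(\xi,\eta).\tag{C1}$$

**Step 1: a map to a flag manifold.** The left side of Eq. (C1) has rank at most $2m$. All singular values of $\mathrm{ad}_\mu$ after the first $2m$ are therefore at most $\|r\|<\gamma/2$.

Thus the Hermitian operator $i\,\mathrm{ad}_\mu$ has $m$ eigenvalues at least $\gamma$ and $m$ eigenvalues at most $-\gamma$. The rest lie in $(-\gamma/2,\gamma/2)$.

Let $\mathfrak p(\mu)$ be the sum of its eigenspaces with eigenvalue greater than $-\gamma/2$. Eigenvalues add under the bracket. The sum of two such eigenvalues exceeds $-\gamma$, so if it is an eigenvalue at all, it exceeds $-\gamma/2$. Hence $\mathfrak p(\mu)$ is a subalgebra. It contains all eigenspaces with nonnegative eigenvalue, so it is parabolic.

The spectral gap makes $\mu\mapsto\mathfrak p(\mu)$ smooth and $K$-equivariant on an open set containing $G(B)$. Since $B$ is connected, we obtain a smooth map

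$$\Phi=\mathfrak p\circ G:B\to\mathcal F$$

to a single flag manifold of real dimension $2m$.

Put $\mathfrak l=\mathfrak g\cap\mathfrak p$ and $V=\mathfrak l^\perp$, and let $P$ be the orthogonal projection onto $V$. Both spaces are invariant under $\mathrm{ad}_\mu$, and

$$\|\mathrm{ad}_\mu|_{\mathfrak l}\|\le\|r\|,\qquad\|(\mathrm{ad}_\mu|_V)^{-1}\|=1/\gamma.\tag{C2}$$

Let $\xi_{\mathcal F}$ denote the vector field of $\xi$ on $\mathcal F$, and identify $V$ with $T_{\mathfrak p}\mathcal F$ by $\xi\mapsto\xi_{\mathcal F}$. This gives $\mathcal F$ an invariant metric. The complex structure becomes the orthogonal factor $J$ in the polar decomposition $\mathrm{ad}_\mu|_V=J|\mathrm{ad}_\mu|$. In particular, $J$ commutes with $\mathrm{ad}_\mu$.

**Step 2: the map is a local diffeomorphism.** For small $\zeta\in\mathfrak l$, the operator $\mathrm{ad}_{\mu+\zeta}$ preserves $\mathfrak p(\mu)$. The spectral gap then gives $\mathfrak p(\mu+\zeta)=\mathfrak p(\mu)$. For $\xi\in V$, equivariance gives $d\mathfrak p([\xi,\mu])=\xi$. Therefore

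$$d\Phi=-(\mathrm{ad}_\mu|_V)^{-1}P\,dG.\tag{C3}$$

Define $\Pi:V\to V$ by $\langle\Pi\xi,\eta\rangle=\{G_\xi,G_\eta\}$. Then $P\,dG(X_\xi)=-\Pi\xi$, and $\|\Pi-\mathrm{ad}_\mu|_V\|\le\|r\|$. It follows that, for $\xi\in V$,

$$d\Phi(X_\xi)=(\mathrm{ad}_\mu|_V)^{-1}\Pi\xi,\qquad|d\Phi(X_\xi)-\xi|\le\tfrac12|\xi|.\tag{C4}$$

So $d\Phi$ is onto, and it is invertible because the dimensions agree. Every tangent vector of $B$ equals $X_\xi$ for a unique $\xi\in V$.

**Step 3: positivity.** Pull $J$ back to $B$ by $\Phi$. By Eq. (C3), $P\,dG$ intertwines the two complex structures. For $v=X_\xi$ with $\xi\in V$,

$$\omega(v,Jv)=\langle\xi,JP\,dG(v)\rangle=\langle J\xi,\Pi\xi\rangle\ge(\gamma-\|r\|)|\xi|^2\ge\tfrac29\gamma\,|d\Phi(v)|^2.\tag{C5}$$

Thus $\omega$ *tames* $J$, meaning that $\omega(v,Jv)>0$ for $v\ne0$. Steps 1–3 do not use compactness, and they hold for $C^2$ candidates.

**Step 4: the exact symmetry.** Since $B$ is compact, $\Phi$ is a covering map. Since $\mathcal F$ is simply connected, $\Phi$ is a diffeomorphism. Identify $B$ with $\mathcal F$ and set

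$$\bar\omega=\int_Kk^*\omega\,dk.$$

This form is closed and invariant. It is cohomologous to $\omega$ because $K$ is connected, and it tames $J$ because $J$ is invariant. Every form $\omega_t=(1-t)\omega+t\bar\omega$, $0\le t\le1$, then tames $J$ and is nondegenerate.

Write $\bar\omega-\omega=d\beta$, and define $Y_t$ by $\omega_t(Y_t,\cdot)=-\beta$. Its flow satisfies $\frac d{dt}\Psi_t^*\omega_t=0$, so $\Psi_1^*\bar\omega=\omega$.

A symplectic action of a semisimple group has an equivariant moment map [19]. Let $\Theta$ be the moment map of $(\mathcal F,\bar\omega)$, so that

$$\{\Theta_\xi,\Theta_\eta\}_{\bar\omega}=\bar\omega(\xi_{\mathcal F},\eta_{\mathcal F})=\langle\Theta,[\xi,\eta]\rangle.\tag{C6}$$

By transitivity, $\Theta$ is a symplectic covering of a coadjoint orbit. That orbit is simply connected, so $\Theta$ is a symplectomorphism onto it. Taking $G'=\Theta\circ\Psi_1$ proves part (a).

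**Step 5: the error bound.** Let $\varepsilon=\max\|r\|$. All constants below depend only on $\mathfrak g$. We claim that, for $\xi,\eta\in\mathfrak g$,

$$dG(\xi_{\mathcal F})=[\xi,G]+O(\varepsilon|\xi|),\qquad\omega(\xi_{\mathcal F},\eta_{\mathcal F})=\langle G,[\xi,\eta]\rangle+O(\varepsilon|\xi||\eta|).\tag{C7}$$

An argument in $\mathfrak l$ has vanishing vector field at the point, so Eq. (C2) covers that case.

For $\xi\in V$, write $\xi_{\mathcal F}=X_{\xi'}$ at the point, with $\xi'\in V$. Equation (C4) gives $|\xi'|\le2|\xi|$ and $\mathrm{ad}_G\xi=\Pi\xi'$. By Eq. (C3), the $V$ component of $dG(\xi_{\mathcal F})$ is exactly $[\xi,G]$. By Eq. (C1), its $\mathfrak l$ component has norm at most $\varepsilon|\xi'|$. For $\eta\in V$,

$$\omega(\xi_{\mathcal F},\eta_{\mathcal F})=\langle\xi',dG(\eta_{\mathcal F})\rangle=\langle\mathrm{ad}_G\xi',\eta\rangle=\langle\mathrm{ad}_G\xi,\eta\rangle-r(\xi',\eta).$$

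This proves Eq. (C7).

Every element of $K$ is $\exp\xi$ with $|\xi|$ bounded. Integrating the first estimate along $\exp(t\xi)$ gives

$$G(kx)=\mathrm{Ad}_kG(x)+O(\varepsilon).$$

Consequently, the second estimate in Eq. (C7) also holds for each $k^*\omega$, and hence for $\bar\omega$. It follows that $\bar\omega-\omega=O(\varepsilon)$. Equation (C6) and $[\mathfrak g,\mathfrak g]=\mathfrak g$ then give $\Theta-G=O(\varepsilon)$.

Choose $\beta=d^*\Delta^{-1}(\bar\omega-\omega)$, using the Hodge Laplacian of the fixed metric on $\mathcal F$. Elliptic $L^p$ estimates with $p>2m$, followed by Sobolev embedding, give $\max|\beta|\le C\varepsilon$.

The bound (C5), with $\min\gamma$ in place of $\gamma$, holds for every $\omega_t$. Thus $|Y_t|\le C\varepsilon/\min\gamma$, which also bounds the displacement of $\Psi_1$. By equivariance, $\Theta$ has Lipschitz constant at most $\max|\Theta|\le C\max|G|$, where we used $\varepsilon\le\max|G|$. Combining these estimates proves Eq. (5).

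**Step 6: sharpness.** Take $B=S^2$, so that $m=1$. Let $G$ be its exact $\mathfrak{su}(2)$ moment map, placed in the upper $2\times2$ corner of $\mathfrak g=\mathfrak{su}(3)$.

Each value of $G$ is conjugate to a multiple of $i\,\mathrm{diag}(1,-1,0)$. So $\mathrm{ad}_G$ has norm $\gamma$ on $\mathfrak{su}(2)$ and norm $\gamma/2$ on its orthogonal complement. The residual vanishes on the first space and equals $-\mathrm{ad}_G$ on the second. Hence $\|r\|=\gamma/2$ everywhere.

However, nonzero coadjoint orbits of $\mathfrak{su}(3)$ have dimension $4$ or $6$, so $S^2$ is not one of them. ∎

## Appendix D: The Kepler obstruction

At energy $E<0$, the vectors $(S_+,S_-)$ of Eq. (10) identify the non-collision orbits with an open subset of $S^2\times S^2$ [20]. The spheres have equal radii and carry the standard $\mathfrak{su}(2)$ brackets. Circular orbits have $A=0$ and form the diagonal $D$. The first Chern number on $D$ is

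$$\langle c_1,D\rangle=2+2=4.$$

Suppose that a conserved $\mathfrak{su}(3)$ candidate is pinched on $D$. It is then pinched on a connected neighborhood of $D$. Steps 1–3 of Appendix C give a local diffeomorphism from this neighborhood to a four-dimensional flag manifold of $\mathfrak{su}(3)$, which is $\mathbb{CP}^2$.

The symplectic form tames the pulled-back complex structure, so the two have the same Chern class [19]. But $c_1(\mathbb{CP}^2)$ is divisible by $3$, and $4$ is not. This proves the first assertion of Proposition 1.

Now suppose that $G$ is an exact realization. All orbits with sufficiently small eccentricity and energy near $E$ lie in $\Omega$. By Lemma 1, $G\ne0$ on one of them, say of energy $E'$. Let $B'$ be the connected space of these low-eccentricity orbits at energy $E'$.

Wherever $G\ne0$, the matrix $f\cdot G$ has rank at least $4$, so the $X_i$ span $TB'$. The function $|G|^2$ commutes with every $G_i$ and is therefore locally constant on $\{G\neq0\}$. By continuity and connectedness, it is a nonzero constant on $B'$. Then $\gamma>0$ and $r=0$ on all circular orbits of energy $E'$, contradicting the first assertion. ∎

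## Appendix E: Recovery from noisy data

Constants in this appendix depend only on $d,s,R,C_0$.

**State estimates.** In the variable $t/h$, the normalized Gram matrix of the least-squares fit is uniformly positive definite for $T\ge s+1$. Indeed, it is positive definite for each such $T$ and converges to a Hilbert matrix.

Taylor's theorem bounds the bias of $\hat x_j$ and $\hat v_j$ by $Ch^s$. Their random errors are Gaussian, with standard deviation at most $C\sigma/(h\sqrt T)$. By Eq. (7) and a union bound, with probability at least $1-\delta$,

$$|\hat x_j-x_j|+|\hat v_j-X_H(x_j)|\le Ch^s\quad\text{for all }j.\tag{E1}$$

The rest of the proof is deterministic on this event. For every admissible candidate, each residual in Eq. (8) agrees in absolute value with the true residual at $x_j$, up to $Ch^s$.

**Proof of Theorem 3(a).** An admissible realization has $\hat{\mathcal L}\le Ch^{2s}$, which is below $h^{2s-2}$ for small $h$. The same holds for any admissible network within $h^s$ of it in $C^1$.

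**From samples to pointwise bounds.** We use a standard sampling inequality [21]. If $x\in\Omega$ is farther than $\varrho=4s^2h$ from $\partial\Omega$, then

$$|u(x)|+h|\nabla u(x)|\le C\Big(h^s\|u\|_{C^s}+\max_j|u(x_j)|\Big).\tag{E2}$$

To see this, let $Q$ be the Taylor polynomial of $u$ at $x$ of degree $s-1$. On the ball of radius $\varrho$ about $x$, Markov's inequality gives $|\nabla Q|\le(s^2/\varrho)\max|Q|$. Each point of the ball is within $2h$ of a sample in the ball. So $\max|Q|$ is at most twice its maximum over those samples. Taylor's remainder bound now gives Eq. (E2).

For an accepted candidate, every sampled residual is at most $\sqrt M\,h^{s-1}+Ch^s\le Ch^{s-d-1}$. The residuals are also bounded in $C^s$. Hence, at distance greater than $\varrho$ from the boundary,

$$|c|+|\nabla c|+|r|\le Ch^{s-d-2}.\tag{E3}$$

**Proof of Theorem 3(b).** Suppose that an algebra not realized by $H$ has admissible candidates obeying Eq. (E3) along a sequence $h\to0$. By the Arzelà–Ascoli theorem, a subsequence converges in $C^2$ on $\overline\Omega$.

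The limit has $c=r=0$, and each of its blocks reaches norm $1/R$ in $\Omega_*$. It is therefore a realization, a contradiction. Since the list of algebras is finite, one $h_0$ excludes all those that are not realized.

**Proof of Theorem 3(c).** For small $h$, Eq. (E3) holds on $\Sigma$. Grönwall's inequality bounds $\|D\phi_t\|$ for $t\le R$, so $e_0,e_1\le Ch^{s-d-2}$.

For small $h$, Eq. (6) then holds, and $\bar G$ has $\gamma\ge1/(2R)$ and closure residual $O(h^{s-d-2})$. Theorem 2 gives Eq. (9). Once this error is below $1/R$, every block of $G'$ is nonzero. ∎

**Lower bound.** Consider two Hamiltonians that obey the bound $R$ and have different algebras, such as an isotropic and a detuned oscillator. Start their segments at the same points. Corresponding observations have means differing by at most $C$, so the two data distributions have relative entropy at most $CN/\sigma^2$.

The two-point inequality [22, Theorem 2.2] shows that any method errs on one of them with probability at least $\frac14e^{-CN/\sigma^2}$. Failure probability $\delta$ therefore requires $N\ge C^{-1}\sigma^2\log\big(1/(4\delta)\big)$. ∎
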